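\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qv}{{\bf q}}
\newcommand{\uv}{{\bf u}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\amax}{\alpha_{\max}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Breather profiles and existence domains near resonance in chains of
weakly coupled anharmonic oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haskins and Speight proved that, for a generic substrate potential, the initial
direction of continuation of a one-site breather reverses at each resonant
period $T=2\pi n$. Under their genericity condition, and for smooth soft
potentials, the nonlinear problem is studied here in a full neighbourhood of
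resonance in the plane of period and coupling. For $T<2\pi n$ the breather is
shown to continue exactly to the edge of the phonon band, where it decays
algebraically. For $T>2\pi n$ it ends at a fold, at a coupling of order
$(T-2\pi n)^{3/2}$. In both cases the profile is determined at every site.
Between the two regimes lies a band of periods with no breather near the
one-site breather. This band is strictly wider than phonon resonance predicts.
\end{abstract}

\section{Introduction}
\label{int}

A lattice of nonlinear oscillators can hold energy in a few sites indefinitely,
in the form of a time-periodic, spatially localized motion called a breather.
Such motions have been studied in models of crystals, molecules and Josephson
arrays \cite{review}. The basic mathematical example is the chain
\begin{equation}
\label{chain}
\ddot q_m+V'(q_m)=\alpha(\Delta q)_m,\qquad
(\Delta q)_m:=q_{m+1}-2q_m+q_{m-1},\qquad m\in\Z,
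\end{equation}
with coupling $\alpha\ge0$ and a substrate potential satisfying $V'(0)=0$,
$V''(0)=1$. At $\alpha=0$ a single site can oscillate with period $T$ while the
others rest. MacKay and Aubry \cite{MA} proved that this one-site breather
continues to small $\alpha>0$ if the oscillation is anharmonic and
$T\notin2\pi\Z$. Their range of $\alpha$ shrinks to zero as $T$ approaches a
resonant period $2\pi n$.

Haskins and Speight \cite{HS} examined the tangent to this continuation at
$\alpha=0$. They called a breather in-phase (IPB) or anti-phase (APB) according
as the sites $\pm1$ are initially displaced with or against the central site.
They showed that the tangent has a pole at $T=2\pi n$, across which the type
changes, unless a certain Fourier coefficient vanishes. Their main theorem is
that the exceptional potentials have codimension one. In a revised version
\cite{HS2} they drew the expected existence domain in the $(T,\alpha)$ plane,
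bounded by the curves on which a harmonic meets the phonon band
$[1,\sqrt{1+4\alpha}]$, and predicted the sign pattern of the tails. They
remarked that breathers generically appear to fill this domain, and asked for a
rigorous basis for the picture.

The tangent approximation fails near its poles, so it leaves open what really
happens at resonance when $\alpha>0$. Several things are known. Flach's Fourier
analysis of the tail \cite{Flach} explains heuristically why harmonics should
avoid the phonon band. Morgante et al.\ \cite{phantom} followed breathers
numerically into the band on finite lattices, where they acquire non-decaying
tails. Closest to the present work, Pelinovsky and Sakovich \cite{PS} studied
the $1{:}3$ resonance for the soft quartic potential. They observed that the
branches on its two sides are disconnected, and used asymptotic expansions to
derive a forced Duffing normal form and analyse its bifurcations. The Duffing
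balance at the sites $\pm1$, which fixes the exponents $3/2$ and $2/3$ below, is
the one they identified. Centre manifold reduction \cite{James,JSC} gives
rigorous results near the band edges for breathers of small amplitude. Generic
nonexistence of small single-bump breathers has been proved for the continuum
equation \cite{GGSZ}.

This paper treats breathers of finite amplitude on the infinite chain, at any
resonance satisfying the condition of \cite{HS}. We prove the following.
\begin{itemize}
\item The picture of \cite{HS2} is exact on the short period side. The breather
exists and is locally unique up to and including the band edge, and its signs
alternate at all sites.
\item The picture fails on the long period side. The continuation ends at a
fold, far short of the phonon band. There is also a wedge of parameters in which
\emph{no harmonic lies in the phonon band and yet no breather exists} near the
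one-site breather. The obstruction is a KAM curve of the spatial dynamics.
\item At fixed $\alpha$, the second type of breather first appears at a distance
of order $\alpha^{2/3}$ beyond $T=2\pi n$, with an explicit constant.
\end{itemize}
To our knowledge none of these statements has been proved before, and the
nonresonant forbidden wedge has not been noticed.

Section \ref{res} states the results, and section \ref{red} reduces the problem
to the resonant harmonic. Sections \ref{short}, \ref{gap} and \ref{long} treat
the short period side, the forbidden band and the long period side. Section
\ref{gen} shows what happens near the exceptional potentials, and section
\ref{con} lists what remains open. Two classical theorems are recalled in an
appendix.

\section{One-site breathers near a resonant period}
\label{res}

We assume that $V$ is $C^\infty$ and soft, in the sense that
\[
\gamma:=\tfrac5{24}V'''(0)^2-\tfrac18V^{(4)}(0)>0 .
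\]
Small oscillations of amplitude $A$ have squared frequency
$1-\gamma A^2+O(A^3)$. Fix an integer $n\ge2$, and put
\[
\omega=2\pi/T,\qquad s=\omega t,\qquad \delta=1-n^2\omega^2,\qquad
\phi(s)=\cos ns .
\]
The detuning $\delta$ has the sign of $T-2\pi n$. The $n$-th harmonic lies in
the phonon band precisely when $-4\alpha\le\delta\le0$, and for small $\delta$
and $\alpha$ no other harmonic does. Equation (\ref{chain}) becomes
\begin{equation}
\label{eq}
\omega^2\partial_s^2q_m+V'(q_m)=\alpha(\Delta q)_m .
\end{equation}

\begin{defn}
Let $C^+_k$ be the space of even, $2\pi$-periodic $C^k$ functions of $s$. Write
$|\cdot|$ for the supremum norm and $\|\qv\|=\sup_m|q_m|$. A {\rm breather} is a
solution $\qv=(q_m)$ of (\ref{eq}) with $q_m\in C_2^+$ and
$\sum_m|q_m|^2<\infty$.
\end{defn}

Thus a breather has finite energy, but need not decay exponentially. For
$f\in C_0^+$ let $Pf=\pi^{-1}\int_0^{2\pi}f\phi\,ds$ and $Qf=f-(Pf)\phi$.

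\begin{defn}
Let $x\in C_2^+$ be a solution of $n^{-2}\partial_s^2x+V'(x)=0$ with least
period $2\pi$ and $x(0)>0$. We call $V$ {\rm anharmonic at $x$} if
$n^{-2}\partial_s^2+V''(x):C_2^+\to C_0^+$ is invertible, and {\rm
nondegenerate at $x$} if in addition
\[
a:=Px\ne0 .
\]
\end{defn}

These are the conditions of \cite{HS}, where the failure of $a\neq0$ is shown to
have codimension one. Until section \ref{gen} we assume that $V$ is
nondegenerate at $x$. Let $\qv^0$ be the resonant one-site breather, with
$q^0_0=x$ and $q_m^0=0$ for $m\ne0$, and let
\[
\B=\{\qv:\|\qv-\qv^0\|<\rho\}.
\]
The radius $\rho$ is small but \emph{independent of $\delta$ and $\alpha$}. A
breather in $\B$ is an IPB if $q_{\pm1}(0)>0$ and an APB if $q_{\pm1}(0)<0$.

For $\sigma:=-\delta-4\alpha\ge0$, the profile will be compared with the unique
solution $Y$ of
\begin{equation}
\label{model}
\alpha(\Delta Y)_m=\sigma Y_m+\gamma Y_m^3\quad(m\ge1),\qquad
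Y_0=|a|,\qquad Y_m\to0 .
\end{equation}
By Lemma \ref{Y}, $Y$ is positive. It decays exponentially if $\sigma>0$, while
$mY_m\to\sqrt{2\alpha/\gamma}$ if $\sigma=0$.

\begin{thm}
\label{main}
There is an absolute constant $\mu_0>0$ with the following property. For every
sufficiently small $\rho>0$ there are $\epsilon_0,C>0$ such that, for
$|\delta|\le\epsilon_0$ and $0<\alpha\le\epsilon_0$:
\begin{itemize}
\item[(a)] If $\delta\le-4\alpha$, then $\B$ contains exactly one breather. It
depends continuously on $(\delta,\alpha)$, tends to the one-site breather of
period $T$ as $\alpha\to0$, and satisfies
\begin{equation}
\label{prof}
\big|q_m-(-1)^m(\sgn a)Y_{|m|}\,\phi\big|\le C(|\delta|+\alpha^{1/3})\,Y_{|m|}
\qquad\mbox{for all }m\ne0 .
\end{equation}
\item[(b)] If $-4\alpha<\delta\le\mu_0\alpha$, then $\B$ contains no breather.
\item[(c)] If $\delta\ge2\alpha$, then $\B$ contains infinitely many breathers.
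\end{itemize}
\end{thm}

Let $\amax(T)$ be the supremum of those $\bar\alpha\ge0$ for which the one-site
breather of period $T$ near $\qv^0$ extends to a continuous family of period $T$
breathers indexed by $\alpha\in[0,\bar\alpha]$. The family is not required to
stay in $\B$. Put
\[
\beta_*=\frac{2}{3\sqrt{3\gamma}\,|a|}.
\]

\begin{thm}
\label{cont}
For all sufficiently small $|\delta|$,
\[
\amax(T)=
\begin{cases}
-\delta/4 & \mbox{if }\delta\le0,\\
\beta_*\delta^{3/2}+O(\delta^2) & \mbox{if }\delta>0 .
\end{cases}
\]
For $\delta>0$ the MacKay--Aubry branch turns back at a nondegenerate fold, at
$\alpha=\beta_*\delta^{3/2}+O(\delta^2)$. Up to the fold, $u_1:=Pq_1$ has the
sign of $a$ and
\begin{equation}
\label{prof2}
\big|q_m-u_1\lambda^{|m|-1}\phi\big|\le C\sqrt\delta\,|u_1|\,\lambda^{|m|-1}
\qquad\mbox{for all }m\ne0,
\end{equation}
where $\lambda\in(0,1)$ solves $\lambda+\lambda^{-1}=2+\delta/\alpha$.
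\end{thm}

In particular $\amax(2\pi n)=0$, so the hypothesis $T\notin2\pi\Z$ of \cite{MA}
is necessary at a nondegenerate resonance.

\begin{cor}
\label{type}
Let $\delta_*=(\alpha/\beta_*)^{2/3}$, and let $\delta,\alpha$ be as in Theorem
\ref{main}. If $\delta\le\delta_*-C\alpha$, every breather in $\B$ has
$\sgn q_{\pm1}(0)=-\sgn a$. If $\delta\ge\delta_*+C\alpha$, then $\B$ contains a
breather with $\sgn q_{\pm1}(0)=\sgn a$.
\end{cor}

The hypotheses can be checked exactly for standard substrates. The Morse
potential $\frac12(1-e^{-x})^2$ has $\gamma=1$, and its oscillation of frequency
$\omega$ is $\log[(1+\sqrt{1-\omega^2}\cos s)/\omega^2]$, with energy
$(1-\omega^2)/2$. Hence it is anharmonic, and
\[
a=\frac{2(-1)^{n+1}}{n}\Big(\frac{n-1}{n+1}\Big)^{n/2}\ne0
\qquad\mbox{for every }n\ge2 .
\]
For example, $\beta_*=2/\sqrt3$ when $n=2$. The potentials $1-\cos x$ and
$\frac12x^2-\frac14x^4$ have $\gamma=\frac18$ and $\gamma=\frac34$. In terms of
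the elliptic modulus $k$, their periods are $4K(k)$ and $4K(k)\sqrt{1+k^2}$,
both with positive derivative. In the first case $\dot x$ is a multiple of a
Jacobi function $\rm cn$, and in the second $x$ is a multiple of $\rm sn$. All
odd harmonics of these functions are nonzero \cite[ch.~22]{WW}, so the results
apply for every odd $n\ge3$. For an even potential $a=0$ when $n$ is even. (The
two parities are interchanged in the text of \cite{HS}.)

\section{Reduction to the resonant harmonic}
\label{red}

Replacing $V(x)$ by $V(-x)$ and $\qv$ by $-\qv$ if necessary, we assume in the
proofs that $a>0$. The sign of $x(0)$ is not used. The letters $C,c$ denote
positive constants independent of $m,\delta,\alpha$ and $\rho$. We choose $\rho$
small first, and then $\epsilon_0$.

Write $N(y)=V'(y)-y=N_2y^2+N_3y^3+O(y^4)$ and $L=\omega^2\partial_s^2+1$. Then
$L\phi=\delta\phi$, and $L$ has a uniformly bounded inverse on $QC_0^+$.
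Decompose $q_m=u_m\phi+v_m$, with $u_m=Pq_m$ and $v_m=Qq_m$. At the sites
$m\ne0$, equation (\ref{eq}) splits into
\begin{align}
G_m:=\delta u_m+PN(q_m)-\alpha(\Delta u)_m&=0,\label{P}\\
Lv_m+QN(q_m)-\alpha(\Delta v)_m&=0.\label{Q}
\end{align}
Since $P(\phi^2)=0$, we have
\begin{equation}
\label{PN}
|PN(q_m)|\le C(u_m^2+|v_m|)\,|q_m| .
\end{equation}

Consider first an uncoupled site. For small $u$, let $h(u)\in QC_2^+$ be the
small solution of $Lh+QN(u\phi+h)=0$, and put $g(u)=\delta u+PN(u\phi+h(u))$.
Then
\[
h(u)=-N_2u^2\big(\tfrac12-\tfrac16\cos2ns\big)+O(|\delta|u^2+|u|^3).
\]
As $\gamma=\frac56N_2^2-\frac34N_3$, it follows that
\begin{equation}
\label{g}
g(u)=\delta u-\gamma u^3+O\big((|\delta|+|u|)|u|^3\big),\qquad
g'(u)\le\delta-\tfrac32\gamma u^2 .
\end{equation}
For $m\ne0$ put $w_m=v_m-h(u_m)$ and $R_m=R(u_m,w_m)$, where
\[
R(u,w)=N(u\phi+h(u)+w)-N(u\phi+h(u)).
\]
Equations (\ref{P}) and (\ref{Q}) take the form
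\begin{equation}
\label{PQ}
G_m=g(u_m)-\alpha(\Delta u)_m+PR_m=0,\qquad Lw_m+QR_m=\alpha(\Delta v)_m,
\end{equation}
and
\begin{equation}
\label{R}
|R|\le C(|u|+|w|)|w|,\qquad |\partial_uR|\le C|w|,\qquad
\|\partial_wR\|\le C(|u|+|w|).
\end{equation}
Call $\qv$ a \emph{partial solution} if it satisfies (\ref{eq}) at $m=0$ and
(\ref{Q}) at every $m\ne0$.

\begin{lemma}
\label{LS}
For each sequence $\uv=(u_m)_{m\ne0}$ with $\sup|u_m|\le2\rho$ there is a unique
partial solution near $\qv^0$ with these amplitudes, and every partial solution
in $\B$ is of this form. It is smooth in $(\uv,\delta,\alpha)$, and symmetric
under $m\mapsto-m$ if $\uv$ is. Each $q_m$ is continuous under pointwise
convergence of $\uv$. With $\theta$ a fixed multiple of $\alpha$,
\begin{align}
|q_0-x|&\le C(|\delta|+\alpha),\qquad
|v_m|\le C\sum_{k\in\Z}\theta^{|m-k|}u_k^2,\label{V}\\
|w_m|&\le C\alpha\max_{|j-m|\le1}|v_j|
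\le C\sum_{k\in\Z}\theta^{\max(1,|m-k|)}u_k^2\qquad(m\ne0).\label{W}
\end{align}
\end{lemma}
{\bf Proof:} Let $L_0=\omega^2\partial_s^2+V''(x)$ and $p=q_0-x$. A partial
solution is a fixed point of
\begin{align*}
p&=L_0^{-1}\big[(n^{-2}-\omega^2)\partial_s^2x-V'(x+p)+V'(x)+V''(x)p
+\alpha(\Delta q)_0\big],\\
v_m&=L^{-1}Q\big[\alpha(\Delta q)_m-N(u_m\phi+v_m)\big].
\end{align*}
The right side is smooth in the supremum norm. It vanishes, together with its
derivative in $(p,v)$, when all variables and parameters are zero. The
contraction principle gives existence, uniqueness, smoothness, symmetry and the
bound on $p$.

After absorbing small terms, the second equation gives
\[
|v_m|\le K(u_m^2+\alpha|v_{m-1}|+\alpha|v_{m+1}|)
\]
for some constant $K$. This holds at $m=0$ too, because $u_0\ge a/2$. Take
$\theta=4K\alpha$, multiply the inequality at site $k$ by $\theta^{|m-k|}$, and
sum over $k$. The neighbour terms contribute at most half of the left side,
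which proves (\ref{V}). Then (\ref{W}) follows from (\ref{PQ}) and (\ref{R}).

Now take two partial solutions $\qv,\tilde\qv$ with the same parameters. For
$m\ne0$ put $e_m=u_m-\tilde u_m$, $d_m=|v_m-\tilde v_m|$ and
$r_m=|q_m|+|\tilde q_m|$. Put also $d_0=|q_0-\tilde q_0|$ and
$\hat e=|e_1|+|e_{-1}|$. Subtracting the equations, and enlarging $K$ if needed,
\begin{equation}
\label{diff}
d_m\le K(r_m|e_m|+\alpha d_{m-1}+\alpha d_{m+1})\quad(m\ne0),\qquad
d_0\le K\alpha(\hat e+d_1+d_{-1}).
\end{equation}
The same summation gives $d_m\le C\sum_{k\ne0}\theta^{|m-k|}|e_k|$, and hence
pointwise continuity. $\Box$

\medskip
By (\ref{V}), breathers in $\B$ correspond to square summable solutions $\uv$ of
$G_m=0$, $m\ne0$. At $\alpha=0$, the sequence $\uv=0$ gives the one-site
breather of period $T$.

\section{The short period side}
\label{short}

In this section $\sigma=-\delta-4\alpha\ge0$, and we write
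$\epsilon=|\delta|+\alpha^{1/3}$. We prove Theorem \ref{main}(a).

\subsection{The model profile}

\begin{lemma}
\label{Y}
Problem (\ref{model}) has a unique solution. It is positive, nonincreasing and
square summable. With $D_m=\alpha+\sigma+\gamma Y_m^2$,
\begin{equation}
\label{D}
D_mY_m\le\alpha Y_{m-1}\le2D_mY_m,\qquad Y_1\le C\alpha^{1/3},\qquad
c\alpha^{2/3}\le D_1\le\sigma+C\alpha^{2/3}.
\end{equation}
If $\sigma>0$ then $Y_m\le a(1+\sigma/\alpha)^{-m}$. If $\sigma=0$ then
$mY_m\to\sqrt{2\alpha/\gamma}$.
\end{lemma}
{\bf Proof:} Theorem \ref{PM}, applied with $Y_m\in[0,a]$, gives a solution of
the recurrence. It is convex and bounded, hence nonincreasing, and its limit
must be $0$. Since $\sigma y+\gamma y^3$ is strictly increasing, the maximum
principle holds for decaying sub- and supersolutions. This gives uniqueness.

The recurrence reads $\alpha Y_{m-1}=D_mY_m+\alpha(Y_m-Y_{m+1})$. This implies
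the first part of (\ref{D}), and so positivity and the exponential bound. The
rest of (\ref{D}) follows from the case $m=1$.

Let $\sigma=0$ and $A_0=\sqrt{2\alpha/\gamma}$. The sequence $A/j$ has second
difference $2A/(j^3-j)$. It is therefore a subsolution for $A=A_0$, and a
supersolution at large $j$ for any $A>A_0$. Comparing $Y$ with suitable
translates gives $mY_m\to A_0$. $\Box$

\medskip
On the band edge $\sigma=0$, (\ref{D}) shows that for each fixed $m$ the
amplitude $Y_m$ is of exact order $\alpha^{(1-3^{-m})/2}$. The sites
$1,2,3,\ldots$ thus have amplitudes of order
$\alpha^{1/3},\alpha^{4/9},\alpha^{13/27},\ldots$

\subsection{Existence}

Take $\uv$ symmetric and put $y_m=(-1)^mu_m$. By (\ref{g}) and (\ref{PQ}),
\[
(-1)^mG_m=\alpha(\Delta y)_m-\sigma y_m-\gamma y_m^3+E_m,\qquad
|E_m|\le C(|\delta|+|y_m|)|y_m|^3+C|R_m| .
\]
We seek a zero in the box
\[
|y_m-Y_m|\le\eta_mY_m\quad(m\ge1),\qquad \eta_m=(2-2^{-m})\eta,\qquad
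\eta=C_1\epsilon\le\tfrac14,
\]
where $C_1$ is a large constant. By (\ref{V}), the same inequality then holds
automatically at $m=0$.

On the face $y_m=(1\pm\eta_m)Y_m$, equations (\ref{model}) and (\ref{D}) give
\begin{align}
\pm\big[\alpha(\Delta y)_m-\sigma y_m-\gamma y_m^3\big]
&\le\alpha\eta\big(2^{-m-1}Y_{m+1}-2^{-m}Y_{m-1}\big)
-\gamma\eta_m(1\pm\eta_m)(2\pm\eta_m)Y_m^3\nonumber\\
&\le-\tfrac12\eta S_mY_m,\qquad\mbox{where }S_m:=2^{-m}D_m+\gamma Y_m^2 .
\label{slack}
\end{align}
We claim that throughout the box, with $C$ independent of $C_1$,
\begin{equation}
\label{claim}
|w_m|\le C\epsilon Y_m,\qquad |w_m|\le C\alpha^{1/3}S_m .
\end{equation}
Since $|u_k|\le2Y_{|k|}$, the bound (\ref{W}) gives
\[
|w_m|\le C\alpha Y_m^2+C\sum_{k=0}^{m-1}\theta^{m-k}Y_k^2 .
\]
By (\ref{D}), $Y_k\le(2D_1/\alpha)^{m-k}Y_m$. Applying this to one factor $Y_k$
gives $\theta^{m-k}Y_k^2\le a(CD_1)^{m-k}Y_m$, which proves the first claim.

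For the second there are two cases. If $\sigma\le\alpha^{2/3}$, apply it to both
factors to get $\theta^{m-k}Y_k^2\le(C\alpha^{1/3})^{m-k}Y_m^2$. If
$\sigma>\alpha^{2/3}$, then $Y_k\le a\alpha^{k/3}$, so the sum is at most
$C\alpha2^{-m}\le C\alpha^{1/3}2^{-m}D_m$. This proves (\ref{claim}).

It follows from (\ref{R}) that $|E_m|\le C\epsilon S_mY_m$. For $C_1$ large this
is smaller than the margin in (\ref{slack}). So $G_m$ has opposite signs on the
two faces, and Theorem \ref{PM} provides a zero in the box. It is square
summable, and it satisfies (\ref{prof}) by (\ref{claim}) and
$|h(u_m)|\le CY_m^2$.

\subsection{Uniqueness}

Let $\qv$ be the breather just constructed and $\tilde\qv$ any breather in $\B$.
We use the notation of (\ref{diff}) and set $e_0:=0$. Put
\[
U_m=u_m^2+\tilde u_m^2,\qquad \Omega_m=|w_m|+|\tilde w_m|,\qquad
f_m=e_m+e_{m+1},
\]
and define
\[
J=\sum_{m\ne0}\big(\sigma+\tfrac14\gamma U_m\big)e_m^2+\alpha\sum_mf_m^2 .
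\]
By (\ref{g}),
$e_m(g(u_m)-g(\tilde u_m))\le(\delta-\frac14\gamma U_m)e_m^2$. Also
$\sum e_m(\Delta e)_m=\sum f_m^2-4\sum e_m^2$. Multiplying
$G_m-\tilde G_m=0$ by $-e_m$ and summing therefore gives
\[
J\le C\alpha d_0\hat e+C\sum_{m\ne0}|e_m|\,|R_m-\tilde R_m| .
\]
From (\ref{R}),
$|R_m-\tilde R_m|\le C(\Omega_m|e_m|+r_m|w_m-\tilde w_m|)$. The second equation
in (\ref{PQ}) then yields
\[
|R_m-\tilde R_m|\le C\Omega_m|e_m|+C\alpha r_m(d_{m-1}+d_m+d_{m+1}).
\]
By (\ref{diff}), $\sum d_m^2\le C\sum r_m^2e_m^2+C\alpha^2\hat e^2$. Using the
Cauchy--Schwarz inequality, the bound $r_m^2\le C(U_m+\Omega_m^2)$, and
(\ref{W}), we obtain
\[
J\le C\alpha\hat e^2+C\sum_{m\ne0}(\Omega_m+\alpha r_m^2)e_m^2
\le C\sum_{m\ne0}\sum_{k\in\Z}\theta^{\max(1,|m-k|)}U_ke_m^2 .
\]
We split the double sum into three parts.
\begin{itemize}
\item For $k=0$ and $|m|=1$, (\ref{prof}) and (\ref{D}) give
$\sigma+\frac14\gamma U_{\pm1}\ge c\alpha^{2/3}$. These terms total at most
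$C\alpha^{1/3}J$.
\item For $k=0$ and $|m|\ge2$, use $e_m^2\le|m|\sum f_j^2$. These terms total at
most $C\alpha J$.
\item For $k\ne0$, use $e_m^2\le2e_k^2+2|m-k|\sum'f_j^2$, where $\sum'$ runs over
the bonds between $k$ and $m$. As $U_k\le8\rho^2$, these terms total at most
\[
C\alpha\sum U_ke_k^2+C\rho^2\sum_{l\ge1}l^2\theta^l\sum_jf_j^2
\le C(\alpha+\rho^2)J .
\]
\end{itemize}
Hence $J\le\frac12J$, so $J=0$. Thus $e=0$ and $\tilde\qv=\qv$.

It remains to prove continuity. By comparison, all the profiles $Y$ lie below
the one with $\sigma=0$ and $\alpha=\epsilon_0$. So the sequences $\uv$ form a
precompact set in $\ell^\infty$, whose limit points are square summable.
Uniqueness now gives continuity in $(\delta,\alpha)$ for $\alpha>0$. As
$\alpha\to0$ we have $\sup_{m\neq0}|u_m|\le C\alpha^{1/3}\to0$. This completes
the proof of Theorem \ref{main}(a). $\Box$

\section{The forbidden band}
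\label{gap}

Put $\nu=\sqrt\alpha$ and $\mu=\delta/\alpha$, and suppose that $\mu\in[-4,1]$.
Rescale by
\[
u_m=\nu\gamma^{-1/2}\xi_m,\qquad w_m=\nu^3z_m .
\]
Then (\ref{PQ}) becomes
\begin{equation}
\label{sys}
(\Delta\xi)_m=\mu\xi_m-\xi_m^3+\nu A(\xi_m,z_m),\qquad
z_m=\nu B\big((\xi_j,z_j)_{|j-m|\le1}\big),
\end{equation}
where
\[
A=\gamma^{1/2}\nu^{-4}\big[g(u)-\delta u+\gamma u^3+PR\big],\qquad
B=\nu^{-4}L^{-1}\big[\alpha\Delta(h(u)+w)-QR\big].
\]
Both brackets are smooth in $\nu$ and are $O(\nu^4)$. By Taylor's formula, each
derivative of $A$ and $B$ is bounded on bounded sets, uniformly in $\mu$ and in
small $\nu$. On such sets
\begin{equation}
\label{AB}
|A|\le C(|\xi|^3+|\xi||z|+|z|^2),\qquad
|B|\le C\max_{|j-m|\le1}(\xi_j^2+|z_j|).
\end{equation}

At $\nu=0$ we have the cubic map familiar from one-harmonic approximations
\cite{Bountis}. In these variables the central site is very large,
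$\xi_0\approx a\sqrt\gamma/\nu$. We shall show that an orbit which starts so far
out cannot decay to the origin.

\subsection{A planar map}

Fix $H\ge6$ and a smooth compactly supported function $\psi$ with
$\psi(\xi)=\xi$ on $[-H,H]$. The \emph{truncated system} is (\ref{sys}) with
each $\xi_j$ replaced by $\psi(\xi_j)$ in the cubic term and in $A$ and $B$. Let
$\ell$ be the integer of Theorem \ref{moser}, and give $\R^2$ the maximum norm.

The next lemma is a centre manifold reduction of the kind introduced for
lattices by James \cite{James,JSC}. We prove it because it must be uniform in
the singular limit $\alpha\to0$. Its constants may depend on $H$.

\begin{lemma}
\label{cm}
The following hold for small $\nu$, uniformly in $\mu\in[-4,1]$.
\begin{itemize}
\item[(i)] For each $p\in\R^2$ the truncated system has a unique solution on
$\Z$ with $(\xi_0,\xi_1)=p$ and $\sup|z_m|\le1$. The map $F(p)=(\xi_1,\xi_2)$ is
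a $C^\ell$ diffeomorphism of $\R^2$, and $F^m(p)=(\xi_m,\xi_{m+1})$.
\item[(ii)] On the square $|p|\le1$,
\[
F(\xi_0,\xi_1)=\big(\xi_1,\,(2+\mu)\xi_1-\xi_0-\xi_1^3\big)+O(\nu)
\]
in $C^\ell$. The error is $O(|p|^3)$ at the origin. On this square $F$ preserves
an area form.
\item[(iii)] Suppose that $(\tilde\xi_m,\tilde z_m)_{m\ge0}$ has
$\sup|\tilde z_m|\le1$ and solves the truncated system at all $m\ge1$. Then for
some $p$,
\[
|\xi_m(p)-\tilde\xi_m|\le C(\nu+|\tilde z_0|)2^{-m}\qquad(m\ge0).
\]
\end{itemize}
\end{lemma}
{\bf Proof:} Write the first equation as
$\xi_{m+1}+\xi_{m-1}=\Phi(\xi_m,z_m)$. Let $\Gamma$ be a Lipschitz constant of
$\Phi$ on $\R\times\{|z|\le1\}$, uniform in $\mu$ and $\nu$, and put
$\Lambda=2\Gamma+2$.

(i) Define a map $\mathcal T$ on sequences with $\sup|z_m|\le1$ as follows. It
replaces $(\xi_0,\xi_1)$ by $p$ and $z_m$ by $\nu B$. For $m\ge1$ it replaces
$\xi_{m+1}$ by $\Phi(\xi_m,z_m)-\xi_{m-1}$. For $m\le0$ it replaces $\xi_{m-1}$
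by $\Phi(\xi_m,z_m)-\xi_{m+1}$. In each of the norms
\[
\|(\xi,z)\|_j=\sup_m\Lambda^{-j|m-1/2|}\max(|\xi_m|,|z_m|),\qquad
1\le j\le\ell+1,
\]
its Lipschitz constant is at most
$\max\{(\Gamma+1)/\Lambda,\,C\nu\Lambda^{\ell+1}\}\le\frac12$. Every solution
with $\sup|z_m|\le1$ grows at most like $(\Gamma+1)^{|m|}$, so has finite norm.
This gives existence and uniqueness.

Each component of the iterate $Z^i=\mathcal T^i(0)$ is smooth in $p$. By the
chain rule and induction on $j$,
\[
\|D_p^jZ^{i+1}\|_j\le\tfrac12\|D_p^jZ^i\|_j+C_j\qquad(1\le j\le\ell+1).
\]
Indeed, the terms collected in $C_j$ are constants or products of lower
derivatives whose orders sum to $j$. So the components converge locally
uniformly with bounded derivatives of orders $1,\ldots,\ell+1$. By interpolation
they converge in $C^\ell$, with bounds independent of $\mu$ and $\nu$. A shift of
a solution is a solution, which gives the statements about $F$.

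(ii) The expansion follows from (i) and the first equation. Next,
$|\xi_m(p)|\le C\Lambda^{|m|}|p|$. By (\ref{AB}) and $z_m=\nu B$, this implies
$\sup_m\Lambda^{-2|m|}|z_m|\le C|p|^2$. So the error is $O(|p|^3)$.

For $|p|\le1$ the truncation is inactive at $\xi_0,\xi_1,\xi_2$. The functions
$q_j(p)=u_j\phi+h(u_j)+w_j$, $j=0,1,2$, therefore satisfy (\ref{eq}) at $m=1$.
Differentiate this equation in $p$. Since $\omega^2\partial_s^2+V''(q_1)$ is
symmetric, we find
\[
\int_0^{2\pi}dq_0\wedge dq_1\,ds=\int_0^{2\pi}dq_1\wedge dq_2\,ds,
\]
where $d$ acts on $p$. As $q_{j+1}=q_j\circ F$, the form on the left is
invariant. It equals $(\pi\alpha/\gamma)(1+O(\nu))\,d\xi_0\wedge d\xi_1$, so it
is an area form.

(iii) Put $\tilde z_m=0$ for $m<0$, and extend $\tilde\xi$ to $\Z$ by the first
equation. Consider the map that replaces $\xi_{m-1}$ by
$\Phi(\xi_m,z_m)-\xi_{m+1}$ and $z_m$ by $\nu B$, for all $m$. It is a
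$\frac12$-contraction for the distance
$\sup_m\Lambda^m\max(|\xi_m-\xi_m'|,|z_m-z_m'|)$, on the sequences with
$\sup|z_m|\le1$ at finite distance from $(\tilde\xi,\tilde z)$. It changes only
the components $\tilde z_m$ with $m\le0$, and so moves $(\tilde\xi,\tilde z)$ by
at most $|\tilde z_0|+C\nu$. Its fixed point is the required solution. $\Box$

\begin{lemma}
\label{trap}
There is an absolute constant $\mu_0\in(0,1]$ such that, for small $\nu$ and all
$\mu\in(-4,\mu_0]$, the condition $\sum_{m\ge0}|F^m(p)|^2<\infty$ implies
$|p|\le\frac12$.
\end{lemma}
{\bf Proof:} First let $-4<\mu<0$. Then $DF(0)$ is conjugate to a rotation, so
it preserves some norm $|\cdot|_*$. By Lemma \ref{cm}(ii),
$|F(p)|_*\ge|p|_*(1-C_\mu|p|_*^2)$ near $0$. Along a square summable orbit the
product of these factors, taken from a large index onwards, is positive. Such an
orbit can tend to $0$ only by reaching it. Since $F$ is injective and $F(0)=0$,
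we get $p=0$.

For small $|\mu|$ we use an invariant curve, as in the stability theory of
parabolic fixed points \cite{Simo}. Put $\xi_0=\tau X$ and
$\xi_1=\tau X+\tau^2Z$, with $\tau>0$ small. For $\mu=\nu=0$ the map is
\[
(X,Z)\mapsto\big(X+\tau Z,\;Z-\tau(X+\tau Z)^3\big).
\]
On compact sets this differs by $O(\tau^2)$ in $C^\ell$ from the time $\tau$
flow of $\dot X=Z$, $\dot Z=-X^3$. Let $\vartheta$ be the angle variable of this
oscillator. Let $r$ be its frequency, which is a constant multiple of
$(2Z^2+X^4)^{1/4}$. On the annulus $1\le r\le2$ the map is then
\[
(\vartheta,r)\mapsto(\vartheta+\tau r,\,r)+O(\tau^2).
\]
Fix $\tau$ so small that the error is below $\frac12\epsilon_*\tau$, with
$\epsilon_*$ as in Theorem \ref{moser}, and that the disc $r\le3$ lies in
$|p|\le\frac12$. Then fix $\mu_0$ so that, for $|\mu|\le\mu_0$ and $\nu=0$, the
error is below $\frac34\epsilon_*\tau$. These choices involve neither $V$ nor
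$n$. For small $\nu$ the error of $F$ itself is below $\epsilon_*\tau$.

Take a simple closed curve going round the annulus. Its interior and the
interior of its image both contain $0$, and they have equal invariant area. So
the curve meets its image. By Theorem \ref{moser}, $F$ has an invariant closed
curve around the origin inside $|p|\le\frac12$. Its interior is invariant under
$F$ and $F^{-1}$, and hence contains every orbit that tends to $0$. $\Box$

\subsection{Nonexistence}

{\bf Proof of Theorem \ref{main}(b):} Suppose that $\qv\in\B$ is a breather. Let
$M\ge0$ be the largest index with $|\xi_M|\ge1$. It exists because $\xi_0$ is
large and $\xi_m\to0$.

Suppose that $j\ge1$ and that $u_k=O(\nu)$ uniformly for $k\ge j$. Then
$v_k=O(\alpha)$ for $k\ge j$, by (\ref{V}). So $PN(q_j)=O(\nu^3)$ by (\ref{PN}),
and (\ref{P}) at site $j$ gives $u_{j-1}=O(\nu)$. In particular $j-1\ne0$.

Apply this with $j=M+1$ and then with $j=M$. We find that $M\ge2$, and that
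$u_k=O(\nu)$ and $v_k=O(\alpha)$ for all $k\ge M-1$. By (\ref{W}),
\[
|\xi_k|\le C_2,\qquad |z_k|\le C_2\nu\qquad(k\ge M),
\]
where $C_2$ depends only on $V$ and $n$. Choose $H=\max(6,C_2)$. Then
$(\xi_{M+m},z_{M+m})_{m\ge0}$ satisfies the hypothesis of Lemma \ref{cm}(iii).
The resulting point $p$ has a square summable forward orbit, and
$|p|\ge1-C\nu$. This contradicts Lemma \ref{trap}. $\Box$

\section{The long period side}
\label{long}

\subsection{The fold}

{\bf Proof of Theorem \ref{cont}:} Let $\delta\le0$. Theorem \ref{main}(a) gives
a continuous family up to $\alpha=-\delta/4$. Since $\B$ is open, uniqueness
forces any continuous family to agree with it. An extension would still lie in
$\B$ for slightly larger $\alpha$, contrary to Theorem \ref{main}(b). So
$\amax=-\delta/4$.

Now let $\delta=\kappa^2>0$. Put $\alpha=\kappa^3\beta$, and $u_m=\kappa X_m$ for
$m\ne0$. For bounded $(X,\beta)$, Lemma \ref{LS} and (\ref{g})--(\ref{R}) give
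\begin{equation}
\label{duff}
\kappa^{-3}G_m=\Pi(X_m)-a\beta\,{\bf 1}_{|m|=1}+O(\kappa),\qquad
\Pi(X):=X-\gamma X^3,
\end{equation}
uniformly in $m$. By Taylor's formula the left side extends smoothly to
$\kappa=0$, as a map into $\ell^\infty$. With $X_c=(3\gamma)^{-1/2}$, we have
\[
\max_{X\ge0}\Pi=\Pi(X_c)=\tfrac23X_c=a\beta_*,\qquad
\Pi(\tfrac32X_c)=\tfrac38X_c,
\]
and $\Pi(X)/X\ge\frac14$ for $0<|X|\le\frac32X_c$.

\emph{The branch.} Restrict to symmetric sequences. At $\kappa=0$ there is an
arc of zeros given by $X_1\in[0,\frac32X_c]$, $\beta=\Pi(X_1)/a$ and $X_m=0$ for
$m\ge2$. Along it, the derivative in $(\beta,X_2,X_3,\ldots)$ is
${\rm diag}(-a,1,1,\ldots)$. By the implicit function theorem the arc persists,
with $X_m=O(\kappa)$ for $m\ge2$ and $\beta=\Pi(X_1)/a+O(\kappa)$ in $C^2$. By
uniqueness it starts at $X=0$, $\beta=0$. Hence $\beta$ increases to a
nondegenerate maximum $\beta_*+O(\kappa)$, and then decreases.

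\emph{The profile.} On this arc $\beta\le CX_1$, so $\alpha\le C\kappa^2u_1$ and
$|v_1|\le C\kappa u_1$. Also $\lambda$ is comparable to $\alpha/\delta$, which is
$O(\kappa)$. For $m\ge2$, (\ref{V}) gives $u_m^2+|v_m|\le C\kappa^4$. Equations
(\ref{P})--(\ref{PN}) then give
\[
|q_m|\le C\lambda\max_{|j-m|\le1}|q_j|\qquad(m\ge2).
\]
Since $\qv$ is bounded, it follows that $|q_m|\le Cu_1(C\lambda)^{m-1}$ for
$m\ge1$. So the arc consists of breathers, and
$\amax\ge\beta_*\delta^{3/2}-C\delta^2$.

Returning to (\ref{V}), we get $u_m^2+|v_m|\le(C\kappa)^{2m}$ for $m\ge1$. Hence
\[
|PN(q_m)|\le C\kappa^42^{-m}u_1\lambda^{m-1}\qquad(m\ge2).
\]
In terms of $b_m=u_m-\lambda u_{m-1}$, equation (\ref{P}) reads
$b_m=\lambda b_{m+1}-(\lambda/\alpha)PN(q_m)$. As $b_m\to0$ and
$\lambda/\alpha\le\kappa^{-2}$, we obtain
$|b_m|\le C\kappa^22^{-m}u_1\lambda^{m-1}$. Summing gives
$|\lambda^{1-m}u_m-u_1|\le C\kappa^2u_1$. Finally, since
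$\theta\le C\kappa^2\lambda$ and $\theta\le C\kappa^2u_1$, (\ref{V}) gives
$|v_m|\le C\kappa u_1\lambda^{m-1}$. This proves (\ref{prof2}).

\emph{The upper bound.} Take any continuous family, symmetric or not, starting
at the one-site breather. We may restrict it to $\beta\le2\beta_*$. As long as
$\sup|X_m|\le\frac32X_c$, it stays within $O(\kappa)$ of $\qv^0$, so (\ref{duff})
applies. That equation gives
\[
X_m=O(\kappa)\quad(|m|\ge2),\qquad X_{\pm1}\ge-C\kappa,\qquad
\beta\le\beta_*+C\kappa .
\]
The family could therefore leave this region only through $X_1=\frac32X_c$ or
$X_{-1}=\frac32X_c$, where $a\beta=\frac38X_c+O(\kappa)$. But the same coordinate
would have passed $X_c$ earlier, where $a\beta=\frac23X_c+O(\kappa)$. This is
impossible, because $\beta$ increases along the family. So
$\beta\le\beta_*+C\kappa$ throughout. $\Box$

\subsection{Breathers beyond the fold}

The next construction is in the spirit of the multi-site breathers of \cite{MA}.
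The first $M$ sites on each side oscillate with small amplitude and alternating
signs.

\medskip\noindent
{\bf Proof of Theorem \ref{main}(c):} Put $\delta'=\delta+2\alpha$ and
$\alpha'=\alpha/\delta'$, so that $\alpha'\le\frac14$. Take $\uv$ symmetric and
write $u_m=(-1)^m\sqrt{\delta'/\gamma}\,y_m$. Define
\[
K_1^3=\max\{1,\,4\alpha'a\sqrt{\gamma/\delta'}\},\qquad K_{m+1}^3=K_m .
\]
Then $K_m\to1$. Choose any $M$ with $\frac54K_M\le\frac{13}{10}$, and consider
the box
\[
\tfrac12\le y_m\le\tfrac54K_m\quad(1\le m\le M),\qquad
|y_m|\le\tfrac12\,3^{M+1-m}\quad(m>M).
\]
In this box $\sup_{m\ne0}|u_m|\le C(\sqrt{\delta'}+\alpha^{1/3})=o(1)$. Here
$o(1)$ refers to $\epsilon_0\to0$ and is uniform in $m$ and $M$.

By (\ref{R}) and (\ref{W}), $R_1=o(\alpha)$. We absorb this term by replacing
$u_0$ with $u_0-PR_1/\alpha$, which lies in $[0,\frac54a]$. The equations become
\[
\Theta_m+E_m=0,\qquad \Theta_m:=y_m-y_m^3+\alpha'(y_{m-1}+y_{m+1}),
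\]
where $E_m$ collects the remaining errors and
$0\le\alpha'y_{m-1}\le\frac5{16}K_m^3$ for $1\le m\le M$. On the faces of the
box, $\Theta_m$ satisfies
\[
\begin{array}{lll}
m\le M, & y_m=\frac12: & \Theta_m\ge\frac38-\frac18=\frac14,\\[3pt]
m\le M, & y_m=\frac54K_m: &
\Theta_m\le\big(\frac54-\frac{125}{64}+\frac58\big)K_m^3=-\frac1{25}y_m^3,\\[3pt]
m=M+1, & y_m=\pm\frac12: &
\pm\Theta_m\ge\frac38-\frac14\big(\frac{13}{10}+\frac16\big)=\frac1{120},\\[3pt]
m\ge M+2, & y_m=\pm\frac12\,3^{M+1-m}: &
\pm\Theta_m\ge\big(1-\frac1{36}-\frac56\big)|y_m|=\frac5{36}|y_m| .
\end{array}
\]
So $\Theta_m$ has opposite signs on opposite faces, and there
$|\Theta_m|\ge c(|y_m|+|y_m|^3)$.

The error in (\ref{g}) contributes $o(1)|y_m|^3$ to $E_m$. For $m\ge2$,
(\ref{W}) gives $w_m=o(\alpha)$ and $|w_m|\le C\alpha\min(1,3^{M-m})$. On the
$m$-th faces the latter bound is at most $C|u_m|$. Hence $R_m=o(\alpha)|u_m|$,
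which contributes $o(1)|y_m|$ to $E_m$.

Theorem \ref{PM} now gives a breather, and it lies on none of the faces. Its
last site with $|y_m|>\frac12$ is $M$, so different values of $M$ give different
breathers. $\Box$

\subsection{The change of type}

{\bf Proof of Corollary \ref{type}:} For $\delta\le0$ use Theorem
\ref{main}(a) and (b). Let $0<\delta\le\delta_*$, and let $\qv\in\B$ be a
breather. By (\ref{PQ}), $|g(u_m)|\le C\alpha$ for $m\ne0$. Since
$|g(u)|\ge\frac12\gamma|u|^3-\delta|u|$, we get $|u_m|\le C\alpha^{1/3}$. So
$u=u_{\pm1}$ satisfies
\[
\delta u-\gamma u^3=\alpha a+O(\alpha^{4/3}).
\]
For $u\ge0$ the left side is at most $\alpha a(\delta/\delta_*)^{3/2}$. If
$\delta\le\delta_*-C'\alpha$, this is at most $\alpha a-cC'\alpha^{4/3}$, which
is too small when $C'$ is large. Hence $u<0$, and then $u\le-c\alpha^{1/3}$. As
$|v_{\pm1}|\le C\alpha^{2/3}$, we conclude that $q_{\pm1}(0)<0$.

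If $\delta\ge\delta_*+C'\alpha$ with $C'$ large, then
$\alpha<\beta_*\delta^{3/2}-C\delta^2$. The breather described by (\ref{prof2})
then exists, and has $q_{\pm1}(0)>0$. $\Box$

\section{Degenerate potentials}
\label{gen}

The exceptional hypersurface of \cite{HS} also has a nonlinear meaning.
Arbitrarily near each of its points there are potentials with breathers in the
forbidden band. These are lattice analogues of embedded solitons \cite{YMK}.

\begin{thm}
\label{emb}
Let $V$ be anharmonic at $x$, with $a=0$. There is a smooth $W$, vanishing near
$0$, with the following properties.
\begin{itemize}
\item[(i)] The coefficient $a(\zeta)$ of the potential $V+\zeta W$ has
$a'(0)\ne0$.
\item[(ii)] For all small $\alpha>0$ and all $\delta\in[-4\alpha,2\alpha]$ there
is $\zeta=O(\alpha)$ such that $V+\zeta W$ has an exponentially localized
breather within $O(\alpha)$ of $\qv^0$.
\end{itemize}
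\end{thm}
{\bf Proof:} Part (i) is the transversality statement of \cite{HS} for smooth
normalized potentials. With $L_0=n^{-2}\partial_s^2+V''(x)$,
\[
a'(0)=-PL_0^{-1}W'(x)=-\frac2\pi\int_0^\pi W'(x)\,L_0^{-1}\phi\,ds .
\]
The function $L_0^{-1}\phi$ is not identically zero, and $x$ is strictly
monotone on $[0,\pi]$. So a suitable bump function $W'$, supported away from
$0$, makes this integral nonzero.

For (ii), put $\delta=\mu\alpha$. We seek a symmetric solution with
$q_m=\alpha\hat q_m$ and $\hat q_m=\hat u_m\phi+\hat v_m$ for $m\ge1$, using the
norm $\sup_{m\ge1}10^m|\hat q_m|$. Impose (\ref{eq}) at $m=0$, (\ref{Q}) at
$m\ge1$, and (\ref{P}) at $m\ge2$ only. The last two sets of equations read
\begin{align*}
\hat v_m&=L^{-1}\big[(\Delta v)_m-\alpha^{-1}QN(\alpha\hat q_m)\big]&&(m\ge1),\\
\hat u_{m-1}&=(2+\mu)\hat u_m-\hat u_{m+1}+\alpha^{-2}PN(\alpha\hat q_m)
&&(m\ge2),
\end{align*}
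where $v_0=Qq_0$ and $v_j=\alpha\hat v_j$ for $j\ge1$. The system is smooth
through $\alpha=0$. At $\alpha=\zeta=0$ it is solved by $q_0=x$ and
$\hat v_1=L^{-1}Qx$, with all other unknowns zero.

The linearization there is triangular. Its diagonal blocks are $L_0$, the
identity, and $1-(2+\mu)S+S^2$, where $S$ is the left shift. Since
$\|S\|\le\frac1{10}$ and $|2+\mu|\le4$, it is invertible. The implicit function
theorem gives a solution depending smoothly on $(\zeta,\alpha,\mu)$. The one
remaining equation is
\[
0=\alpha^{-1}G_1=-a(\zeta)+O(\alpha).
\]
By (i), it has a solution $\zeta=O(\alpha)$. $\Box$

\section{Concluding remarks}
\label{con}

The generic pole found in \cite{HS} is the trace at $\alpha=0$ of the following
structure. Fix a small coupling and let $T$ increase through a nondegenerate
resonance. A locally unique breather with alternating signs persists up to and
including $T=2\pi n/\sqrt{1+4\alpha}$, where its tail decays like $1/|m|$. There
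is then no breather near the one-site breather for
\[
\frac{2\pi n}{\sqrt{1+4\alpha}}<T\le\frac{2\pi n}{\sqrt{1-\mu_0\alpha}},
\]
a band that extends beyond the resonant period. Breathers have reappeared by
$T=2\pi n/\sqrt{1-2\alpha}$, but all of them still have the original type. The
opposite type first occurs at
\[
T=2\pi n\Big[1+\tfrac32\big(\tfrac14\gamma a^2\alpha^2\big)^{1/3}+O(\alpha)\Big].
\]

Some questions remain. We have not computed $\mu_0$, and the range
$\mu_0\alpha<\delta<2\alpha$ is undecided. We expect the threshold there to be
governed by the break-up of the last invariant curve enclosing the stable
manifold of the origin for the cubic map, but have not proved this. The
nonexistence theorem concerns solutions that are even in time and lie in $\B$,
so it does not exclude breathers with several strongly excited sites. Finally,
the change of tail pattern that \cite{HS2} predicts between consecutive
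resonances lies outside the region studied here.

\section*{Appendix}

Two classical results are used above. The first is the Poincar\'e--Miranda
theorem \cite{Miranda}, in a form suited to infinite chains.

\begin{thm}
\label{PM}
Let $I=\prod_{m\ge1}I_m$ be a product of compact intervals, and let
$f_m:I\to\R$ be continuous in the product topology. Suppose that each $f_m$ is
nonnegative where the $m$-th coordinate is one endpoint of $I_m$, and
nonpositive where it is the other. Then the $f_m$ have a common zero.
\end{thm}

The classical theorem is the finite dimensional case. For the general case,
freeze the coordinates beyond the $M$-th, solve the first $M$ equations, and let
$M\to\infty$ along a subsequence using compactness of $I$.

The second is Moser's small twist theorem \cite{Moser}.

\begin{thm}
\label{moser}
There are an integer $\ell$ and a number $\epsilon_*>0$ with the following
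property. Let $0<\tau\le1$, and consider a map
\[
(\vartheta,r)\mapsto\big(\vartheta+\tau r+f_1(\vartheta,r),\;
r+f_2(\vartheta,r)\big)
\]
on $(\R/2\pi\Z)\times[1,2]$, with
$\|f_1\|_{C^\ell}+\|f_2\|_{C^\ell}\le\epsilon_*\tau$. Suppose that every simple
closed curve going round the annulus meets its image. Then the map has an
invariant simple closed curve going round the annulus.
\end{thm}

\end{document}
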